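\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{Density perturbations in $f(R,\phi)$ gravity where $f_{,RR}$ vanishes,\\ and the fate of the (varying power)-law model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflationary spectra in $f(R,\phi)$ gravity are usually computed for Lagrangians that are either linear in $R$ or have $f_{,RR}\neq0$. We treat backgrounds that meet the degenerate locus $f_{,RR}=0$, using closed perturbation equations that remain valid there. If a smooth background crosses the locus transversally, the perturbed Ricci scalar diverges at every wavenumber. If instead the locus contains an unstable de Sitter point with growth exponent $0<s<1/2$, then generically a regular inflationary solution emerges from it. We obtain the scalar and tensor spectra of this solution in closed form, with controlled remainders and no expansion in $s$. The (varying power)-law model is of the second kind. For a massless field it gives $n_s=4-\sqrt{147/11}\simeq0.34$ and $n_t\simeq-0.28\,r$, in place of the published $n_s\simeq0.969$ and $n_t\simeq+0.036$. A mass term can restore the observed tilt. However, a sharp lower bound on the potential shows that inflation can end within the stable domain only for masses that give $n_s<0.77$.
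\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The cosmic microwave background now fixes the scalar tilt to a few parts in a thousand. Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI data shifts the tilt to $0.9728\pm0.0029$ \cite{Balkenhol}. Models of inflation based on modified gravity \cite{Starobinsky} can therefore be tested severely, provided that their spectra are computed in a controlled way.

For a Lagrangian $f(R,\phi)$, the linearized field equations were given by Hwang and Noh \cite{HwangNoh}. They reduce to one scalar mode equation when $f$ is linear in $R$, or when $\phi$ is absent. When $f_{,RR}\neq0$, the theory is equivalent to general relativity with two scalar fields \cite{Maeda}, and multi-field methods apply \cite{SasakiStewart,Gordon,Nibbelink,Kaneda}. Particular models have also been treated in the Jordan frame \cite{Mathew}. Faraoni analyzed the linear stability of de Sitter space, separately for $f_{,RR}\neq0$ and for $f$ linear in $R$ \cite{Faraoni}.

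Less is known when $f_{,RR}$ vanishes without vanishing identically. The Legendre transform to the Einstein frame then fails and the scalaron mass diverges. In $f(R)$ gravity this locus is associated with a weak singularity of the background \cite{Appleby}, and the scalaron is missing from the linear spectrum of maximally symmetric solutions lying on it \cite{Casado}. Singular surfaces of $f(R)$ gravity were recently studied in Ref.~\cite{Glavan}, including crossings in the Starobinsky model, where $f_{,RR}$ is a nonzero constant. We know of no controlled computation of spectra for inflation that starts on the locus $f_{,RR}=0$.

This is the situation in Hammad's (varying power)-law model \cite{Hammad14}, in which the exponent of the Ricci scalar is a scalar field. Reference~\cite{Hammad17} derived one equation for the two Newtonian potentials of a general $f(R,\phi)$ theory and one for the tensor modes. After further approximations, it found $n_s\simeq0.969$, $r\simeq0.00044$ and $n_t\simeq0.036$ for this model.

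Our first aim is to determine what happens to the perturbations of a general $f(R,\phi)$ theory at $f_{,RR}=0$. We show that a smooth transversal crossing is singular. We then construct inflationary solutions that leave a degenerate de Sitter point, and derive their spectra from the full two-field system. It is well known that a heavy field can be integrated out \cite{Achucarro}. Here its mass is unbounded and time dependent, and we prove that it decouples, with an error estimate.

Our second aim is to settle the predictions of the (varying power)-law model, keeping the mass term that Ref.~\cite{Hammad17} neglected. We find that the published values are incorrect, and that no mass makes the proposed scenario viable.

Section~\ref{sec:2} contains the general theory, and Section~\ref{sec:3} its application to the model. The scope of the results is discussed in Section~\ref{sec:4}.

\section{Scalar and tensor perturbations in $f(R,\phi)$ gravity}\label{sec:2}

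\subsection{Equations valid for any value of $f_{,RR}$}

We set $\hbar=c=M_P^2/8\pi=1$ and consider
\begin{equation}\label{action}
S=\frac12\int d^4x\sqrt{-g}\,\big[f(R,\phi)-(\partial\phi)^2\big],
\end{equation}
where $f$ is smooth and includes any potential for $\phi$. A standard device \cite{Deruelle} is to replace $f(R,\phi)$ by $F(R-\chi)+f(\chi,\phi)$. Varying $F$ and $\chi$ gives $\chi=R$ and $F=f_{,R}(\chi,\phi)$, whatever the value of $f_{,RR}$. We assume $F>0$. The metric $Fg_{\mu\nu}$ then obeys Einstein's equations, sourced by the fields $q^I=(F,\phi)$ with
\begin{equation}\label{GV}
G_{IJ}dq^Idq^J=\frac{3dF^2}{2F^2}+\frac{d\phi^2}{F},\quad V=\frac{F\chi-f(\chi,\phi)}{2F^2}.
\end{equation}
The field space has Ricci scalar $-1/3$. We keep $\chi$ as an auxiliary field, since eliminating it is the step that requires $f_{,RR}\neq0$. On shell,
\begin{equation}\label{Vchi}
V_{,\chi}=0,\quad V_{,\chi I}=\frac{\ell_I}{2F^2},\quad V_{,\chi\chi}=-\frac{f_{,RR}}{2F^2},
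\end{equation}
where $\ell_I=(1,-f_{,R\phi})$.

From now on $a$, $t$, $H$, $N=\ln a$ and $\epsilon=-\dot H/H^2$ refer to the spatially flat Einstein-frame background. A prime denotes a derivative with respect to conformal time $\tau$, and $\dot\sigma^2=G_{IJ}\dot q^I\dot q^J=2\epsilon H^2$. The background equations are $(3-\epsilon)H^2=V$ and
\begin{gather}
F_{NN}-\frac{F_N^2}{F}+\frac{\phi_N^2}{3}+(3-\epsilon)\Big[F_N+\frac{2F}{3}\frac{2f-F\chi}{F\chi-f}\Big]=0,\nonumber\\
\phi_{NN}-\frac{F_N\phi_N}{F}+(3-\epsilon)\Big[\phi_N-\frac{Ff_{,\phi}}{F\chi-f}\Big]=0,\nonumber\\
F=f_{,R}(\chi,\phi).\label{bg}
\end{gather}

Let $Q^I$ and $\delta\chi$ be the perturbations in the spatially flat gauge. Because $V_{,\chi}=0$, the variable $\delta\chi$ does not enter the linearized lapse and shift constraints. The quadratic action is therefore the usual multi-field one \cite{SasakiStewart,Nibbelink} at fixed $\chi$, plus the terms that follow from Eq.~(\ref{Vchi}),
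\[
-\int dt\,d^3x\,\frac{a^3}{2F^2}\Big[\delta\chi\,\ell_IQ^I-\tfrac12f_{,RR}\,\delta\chi^2\Big].
\]
Its variation gives
\begin{gather}
D_t^2Q^I+3HD_tQ^I+\frac{k^2}{a^2}Q^I+\mathcal M^I{}_JQ^J=-\frac{\ell^I\delta\chi}{2F^2},\nonumber\\
\ell_IQ^I=f_{,RR}\,\delta\chi.\label{closed}
\end{gather}
Here $D_t$ is the field-space covariant derivative, and
\[
\mathcal M_{IJ}=V_{;IJ}\big|_\chi-\frac{\dot\sigma^2G_{IJ}-\dot q_I\dot q_J}{6}-\frac1{a^3}D_t\Big(\frac{a^3\dot q_I\dot q_J}{H}\Big).
\]
The system is closed, and none of $f_{,RR}$, $\dot\phi$ or $\dot F$ occurs in a denominator.

The Jordan-frame Newtonian potentials are recovered as follows. The Einstein-frame potential is $(\Phi+\Psi)/2$, so the Poisson constraint and the conformal map give
\begin{align}
\Phi+\Psi&=-\frac{a^2}{k^2}\big[\dot q_ID_tQ^I-Q_ID_t\dot q^I-\epsilon H\dot q_IQ^I\big],\nonumber\\
F(\Psi-\Phi)&=Q^F-\frac{\dot F}{2H}(\Phi+\Psi).\label{potentials}
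\end{align}
The tensor modes obey the known equation \cite{HwangNoh}
\begin{equation}\label{tensor}
h''+2\frac{a'}{a}h'+k^2h=0.
\end{equation}

\subsection{Crossing the degenerate locus}\label{sec:cross}

Suppose that the background is smooth across a time $t_0$ with $H(t_0)\neq0$, and that $f_{,RR}$ has a simple zero there. Fix $k>0$ and put $\Delta=t_0-t>0$. Eliminating $\delta\chi$ from Eq.~(\ref{closed}) gives
\[
\ddot Q=P_1\dot Q+P_0Q/\Delta,
\]
with bounded matrices $P_0$ and $P_1$.

The quantity $\mathcal N=|Q|+\sqrt\Delta\,|\dot Q|$ then satisfies $\dot{\mathcal N}\le C\Delta^{-1/2}\mathcal N$. Since $\Delta^{-1/2}$ is integrable, $\mathcal N$ stays bounded. Hence $\dot Q=O(\Delta^{-1/2})$, and $Q$ has a limit at $t_0$.

If we impose $\dot Q=0$ at $\Delta=\Delta_0$, this limit differs from the initial value by a relative amount $O(\sqrt{\Delta_0})$. Thus $\ell_IQ^I(t_0)$ is a nonzero linear functional on the four-dimensional space of solutions. Outside its kernel,
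\begin{equation}\label{pole}
\delta R\simeq\frac{\ell_IQ^I(t_0)}{f_{,RR}}\propto\frac1{t_0-t}.
\end{equation}
This also holds in the Newtonian gauge, since by Eq.~(\ref{potentials}) the change of gauge adds only $O(\Delta^{-1/2})$.

By the uncertainty relation, a nonzero real linear combination of canonical variables has a positive mean square in every state. The mean square of $\delta R$ therefore diverges at $t_0$ for every $k$ and in every quantum state. Linear perturbation theory cannot be continued regularly through such a crossing.

\subsection{Inflation from a degenerate de Sitter point}\label{sec:bg}

The locus can also be reached in the infinite past. Consider a point $(R_0,\phi_0)$, with $R_0>0$ and $F_0=f_{,R}>0$, at which
\begin{equation}\label{dS}
2f=R_0F_0,\qquad f_{,\phi}=0,\qquad f_{,RR}=0.
\end{equation}
It is a de Sitter solution with $H_0^2=R_0/12F_0$. Put $x=e^{sN}$ and try the series
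\begin{equation}\label{series}
(F,\phi,\chi)\sim\sum_{n\ge0}(F_n,\phi_n,\chi_n)\,x^n,\qquad\chi_0=R_0.
\end{equation}
With $L_n=ns(ns+3)$, Eqs.~(\ref{bg}) at order $n$ read
\begin{align}
(L_n-4)F_n+4F_0\chi_n/R_0&=\cdots,\nonumber\\
L_n\phi_n-6(f_{,\phi\phi}\phi_n+f_{,R\phi}\chi_n)/R_0&=\cdots,\label{rec}\\
F_n-f_{,R\phi}\phi_n&=\cdots.\nonumber
\end{align}
The derivatives of $f$ are taken at the point (\ref{dS}). The dots contain only lower-order coefficients and vanish for $n=1$.

A nonzero first-order solution requires
\begin{equation}\label{s}
s(s+3)=\frac{12\,(F_0f_{,\phi\phi}+R_0f_{,R\phi}^2)}{R_0\,(2F_0+3f_{,R\phi}^2)},
\end{equation}
which is the exponent Faraoni found for Lagrangians linear in $R$ \cite{Faraoni}. That solution is
\[
F_1=f_{,R\phi}\phi_1,\qquad\chi_1=\frac{R_0(4-L_1)}{4F_0}f_{,R\phi}\phi_1.
\]
Along it, $f_{,RR}=\kappa x+O(x^2)$, with $\kappa=f_{,RRR}\chi_1+f_{,RR\phi}\phi_1$.

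We make two assumptions:
\begin{equation}\label{hyp}
0<s<\tfrac12,\qquad\kappa\neq0.
\end{equation}
We normalize $\phi_1=\pm1$ and choose the sign so that $\kappa>0$. This selects the side on which the scalaron is free of the Dolgov--Kawasaki instability \cite{Dolgov}. The determinant of Eqs.~(\ref{rec}) is a nonzero multiple of $L_n-L_1$, so all higher coefficients are then fixed.

The series need not converge, and the usual unstable-manifold theorem does not apply at a singular point. We now show that a true solution has the expansion (\ref{series}). We use the classical method of solving for the remainder \cite{Wasow}.

Let $(\bar q,\bar\chi)$ be the series truncated after $x^{n+1}$, and write $q=\bar q+\xi$. For small $x$ and $|\xi|\le x^3$, the last of Eqs.~(\ref{bg}) has a unique solution near $\bar\chi$,
\[
\chi=\bar\chi+\ell_I\xi^I/f_{,RR}+O(x^{n+1})+O(|\xi|^2/x^3).
\]
The other two equations become
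\begin{equation}\label{rem}
\xi^I_{NN}+(A\xi_N+B\xi)^I+\gamma\,\ell^I\ell_J\xi^J=J^I,
\end{equation}
with coefficients evaluated on $(\bar q,\bar\chi)$. The matrices $A$ and $B$ are bounded, and $\gamma=(3-\epsilon)/(2F^2Vf_{,RR})$ is positive and of order $1/x$. The source satisfies
\[
|J|\le C_n\big[x^{n+1}+x^{-3}(|\xi|^2+|\xi_N|^2)\big].
\]

Define the energy
\[
\mathcal E^2=G_{IJ}\xi^I_N\xi^J_N+|\xi|^2+\gamma(\ell_I\xi^I)^2.
\]
The singular term of Eq.~(\ref{rem}) cancels in its derivative. Since $\gamma_N=O(\gamma)$ and $\ell_N=O(x)$, we obtain $\mathcal E_N\le C\mathcal E+|J|$ for small $x$, with $C$ independent of $n$.

Take $n\ge4$ with $ns>C$, and integrate Eq.~(\ref{rem}) from $N=-\infty$ by Duhamel's formula. A source of order $x^p$, with $p\ge n$, produces $\mathcal E=O(x^p)$. On the ball $\mathcal E\le x^n$, the source is $O(x^{n+1})$ and has Lipschitz constant $O(x^{n-3})$. The resulting map is therefore a contraction of this ball on $x\le x_1$, for small enough $x_1$.

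By uniqueness of the fixed point, different values of $n$ give the same solution. It thus has the full expansion (\ref{series}). So do its derivatives, because each differentiation of the equations costs only a finite power of $x$. We call it the \emph{emerging solution}. On it,
\begin{equation}\label{eps}
\epsilon=\epsilon_2x^2\big[1+2\beta x+O(x^2)\big],\quad\epsilon_2=\frac{2F_0+3f_{,R\phi}^2}{4F_0^2}s^2,
\end{equation}
where the constant $\beta$ follows from Eqs.~(\ref{rec}) with $n=2$.

Let $e_\sigma$ and $e_\perp$ be the unit tangent and normal to the trajectory, with $D_te_\sigma=\omega e_\perp$. The curve $q(x)$ has a nonzero tangent and bounded curvature at $x=0$, so
\begin{equation}\label{omega}
\omega/H=O(x).
\end{equation}
Eliminating $\delta\chi$ at finite times adds $\ell_I\ell_J/(2F^2f_{,RR})$ to the Hessian of $V$. We have $\ell_Ie_\sigma^I=f_{,RR}\dot\chi/\dot\sigma=O(x)$ and $\ell_I\ell^I=\frac23F^2+Ff_{,R\phi}^2$. The normal component of the Hessian is therefore
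\begin{equation}\label{mass}
V_{\perp\perp}=\frac{2F_0+3f_{,R\phi}^2}{6F_0\kappa\,x}+O(1).
\end{equation}
This is the squared scalaron mass, and it diverges in the past.

\subsection{Scalar modes}\label{sec:scalar}

Let $x_k\propto k^s$ be the value of $x$ when $aH_0=k$, and put $\epsilon_k=\epsilon_2x_k^2$. We take both fields to be in the adiabatic vacuum in the far past. We shall show that the comoving curvature perturbation $\mathcal R$ has the frozen spectrum
\begin{equation}\label{PR}
\mathcal P_{\mathcal R}=\frac{H_0^2C_s^2}{8\pi^2\epsilon_k}\Big[1-2\beta B_{3/2+s}(s)\,x_k+O(x_k^2)\Big]
\end{equation}
as $k\to0$, where $C_s=2^s\Gamma(\frac32+s)/\Gamma(\frac32)$ and
\begin{equation}\label{B}
B_\nu(\lambda)=\frac{\sqrt\pi\,\Gamma(1-\frac\lambda2)\,\Gamma(\nu-\frac\lambda2)}{\Gamma(\frac{1-\lambda}2)\,\Gamma(\nu+\frac\lambda2)}.
\end{equation}

Put $z=a\sqrt{2\epsilon}$, $u=aQ_\perp$ and $\mathcal R=HQ_\sigma/\dot\sigma$. Since $f_{,RR}>0$ for $0<x\le x_1$, Eq.~(\ref{closed}) takes the standard adiabatic--entropic form \cite{Gordon,Nibbelink},
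\begin{gather}
z\mathcal R'=p+2a\omega u,\qquad(zp)'=-k^2z^2\mathcal R,\nonumber\\
u''+\Omega^2u=-2a\omega p.\label{ae}
\end{gather}
Here $p=-k^2(\Phi+\Psi)/\dot\sigma$ and $\Omega^2=k^2+\Sigma^2$, with
\[
\Sigma^2=a^2\big(V_{\perp\perp}+3\omega^2-\tfrac13\epsilon H^2\big)-a''/a.
\]
Below, $\lesssim$ denotes an inequality up to a constant independent of $k$ and $\tau$.

We first control the heavy mode. By Eq.~(\ref{mass}), $\Sigma$ is of order $aH/\sqrt x$ for $x\le x_1$, and each $\tau$ derivative of $\Sigma^2$ costs at most a factor $aH$. Consequently,
\[
\mathcal V\equiv\int_{-\infty}^{\tau_1}\big|\Omega^{-1/2}(\Omega^{-1/2})''\big|\,d\tau\lesssim\int\frac{aH}{\Sigma}\,dN\lesssim\sqrt{x_1},
\]
where $\tau_1$ is the time at which $x=x_1$. The Liouville--Green theorem \cite{Olver} states that $u''+\Omega^2u=0$ has a solution
\begin{equation}\label{u0}
u_0=\frac{e^{-i\int\Omega d\tau}}{\sqrt{2\Omega}}\,(1+\varrho),\qquad|\varrho|,\ \frac{|\varrho'|}{\Omega}\le e^{\mathcal V}-1,
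\end{equation}
with $\varrho\to0$ in the past. Hence $|u_0|\lesssim\Omega^{-1/2}$ uniformly in $k$.

Homogeneous perturbations have $p=0$, so for them Eq.~(\ref{u0}) gives $Q_\perp\propto a^{-3/2}x^{1/4}$. The emerging solution is thus a linear attractor.

Next we treat the light mode. Choose the origin of $\tau$ so that $-\tau_1=1/(a_1H_0)$, and put $y=-k\tau$. Equation~(\ref{eps}) gives $H=H_0[1-\epsilon/2s+O(x^3)]$. Integrating $d\tau=dN/aH$ and using $2s<1$, we find
\begin{equation}\label{tau}
-\tau aH_0=1+\frac{\epsilon}{2s(1-2s)}+o(x^2).
\end{equation}
It follows that $x=x_ky^{-s}[1+O(x^2)]$ and that $z=z_0e^\delta$, where
\begin{equation}\label{delta}
z_0=\sqrt{2\epsilon_k}\,\frac{k}{H_0}\,y^{-1-s},\qquad\delta_N=s\beta x+O(x^2),
\end{equation}
and $\delta\to0$ in the past.

In terms of $v=z_0\mathcal R$ and $\tilde p=e^{-\delta}p$, Eqs.~(\ref{ae}) become
\begin{align*}
v'-\frac{z_0'}{z_0}v-\tilde p&=S_v\equiv2a\omega e^{-\delta}u,\\
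\tilde p'+\frac{z_0'}{z_0}\tilde p+k^2v&=S_p\equiv-2\delta'\tilde p,\\
u''+\Omega^2u&=S_u\equiv-2a\omega e^\delta\tilde p.
\end{align*}
With $\nu=\frac32+s$, the first two equations have the source-free solutions
\begin{align*}
(v_A,p_A)&=\sqrt{\pi y/4k}\;(Y_\nu,-kY_{\nu-1}),\\
(v_B,p_B)&=\sqrt{\pi y/4k}\;(J_\nu,-kJ_{\nu-1}),
\end{align*}
which satisfy $v_Ap_B-v_Bp_A=\frac12$. We vary the constants, writing
\begin{gather*}
(v,\tilde p)=c_A(v_A,p_A)+c_B(v_B,p_B),\\
u=c_+u_0+c_-u_0^*.
\end{gather*}
This gives
\begin{gather}
c_A'=2(p_BS_v-v_BS_p),\quad c_B'=2(v_AS_p-p_AS_v),\nonumber\\
c_+'=iu_0^*S_u,\qquad c_-'=-iu_0S_u.\label{voc}
\end{gather}
Up to phases, the two vacuum modes have the incoming data $(c_A,c_B,c_+,c_-)=(1,-i,0,0)$ and $(0,0,1,0)$.

We now bound the coefficients in Eq.~(\ref{voc}), taken per unit $N$. For $y\ge1$ they are all $O(x)$, by Eqs.~(\ref{omega}) and (\ref{delta}), and their integrals are $O(x_k)$. For $y\le1$ we use the small-argument forms of the Bessel functions, together with $|u_0|\lesssim(y/k)^{1/2}$. With $|c_\pm|=|c_+|+|c_-|$, we obtain
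\begin{align*}
|\partial_Nc_A|&\lesssim x\big(y^2|c_A|+y^{3+2s}|c_B|+y^{\frac32+s}|c_\pm|\big),\\
|\partial_Nc_B|&\lesssim x\big(y^{-1-2s}|c_A|+|c_B|+y^{\frac12-s}|c_\pm|\big),\\
|\partial_Nc_\pm|&\lesssim x\big(y^{\frac12-s}|c_A|+y^{\frac32+s}|c_B|\big).
\end{align*}

Write Eq.~(\ref{voc}) as an integral equation, $c=c_{\rm in}+Kc$, in the norm
\[
\|c\|=\sup_{\tau\le\tau_1}\big(|c_A|+\hat y^{5/2}|c_B|+\hat y\,|c_\pm|\big),\quad\hat y=\min(y,1).
\]
Insert $x\simeq x_ky^{-s}$ and integrate with $dN\simeq-dy/y$. For $s<\frac12$, every entry of $K$ has norm $O(x_k)$, except the $BB$ entry, whose norm is $O(x_1)$. That entry too is $O(x_k)$ when it acts on a constant.

Thus $\|K\|\le\frac12$ for small $x_1$, and $\|Kc_{\rm in}\|=O(x_k)$. It follows that $\|c-c_{\rm in}\|=O(x_k)$. Since the whole $A$ row of $K$ is $O(x_k)$,
\begin{equation}\label{born}
c_A(\tau_1)=c_{A,\rm in}+(Kc_{\rm in})_A+O(x_k^2).
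\end{equation}

At $\tau_1$ we have $y\propto k$. The bound on $\|c\|$ shows that $c_Bv_B$, $\tilde p$, $u$ and $u'$ are then smaller than $v_A$ by a factor $O(k^{1/2+s})=o(x_k^2)$. To this accuracy the perturbation is a constant $\mathcal R$, which solves Eq.~(\ref{ae}) at $k=0$. It therefore remains unchanged over any later finite interval on which $f_{,RR}>0$ and $\dot\sigma\neq0$.

The power is proportional to the sum of $|c_A|^2$ over the two vacuum modes. The heavy mode has $c_A=O(x_k)$ and contributes only $O(x_k^2)$. For the light mode, the zeroth order gives the Hankel amplitude in front of Eq.~(\ref{PR}), familiar from constant-roll inflation \cite{Motohashi}.

The first order is a Green's-function correction of the type used in Ref.~\cite{Stewart}. It comes from $S_p$ alone. For $\delta=\delta_ky^{-\lambda}$ with $0<\lambda<1$, it changes the power by the relative amount
\begin{align}
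2\,\mathrm{Re}(Kc_{\rm in})_A&=-2\pi\lambda\delta_k\int_0^\infty y^{-\lambda}J_\nu Y_{\nu-1}\,dy\nonumber\\
&=-2\delta_kB_\nu(\lambda).\label{first}
\end{align}
To evaluate the integral, express $Y_{\nu-1}$ through $J_{\pm(\nu-1)}$ and use the Weber--Schafheitlin formula \cite{Watson}. The result is
\[
\frac{\cos(\pi\lambda/2)\,\Gamma(\lambda)\,\Gamma(1-\frac\lambda2)\,\Gamma(\nu-\frac\lambda2)}{2^\lambda\pi\,\Gamma(1+\frac\lambda2)\,\Gamma(\nu+\frac\lambda2)},
\]
and the duplication and reflection formulas then give Eq.~(\ref{B}). Setting $\lambda=s$ and $\delta_k=\beta x_k$ proves Eq.~(\ref{PR}).

\subsection{Tensor modes}

Equation~(\ref{tensor}) is the system above with $\omega=0$, $z=a$, $z_0=-1/H_0\tau$ and $\nu=\frac32$. Equation~(\ref{tau}) now gives $\delta_N=\epsilon/(1-2s)+o(x^2)$. The same estimates hold with $x$ replaced by $x^2$ and with the weight $\hat y^2$ for $c_B$.

We apply Eq.~(\ref{first}) with $\lambda=2s$ and $\delta_k=\epsilon_k/[2s(1-2s)]$. The remainder in $\delta_N$ contributes $o(x_k^2)$ by dominated convergence. Summing over polarizations, we obtain
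\begin{equation}\label{Ph}
\mathcal P_h=\frac{2H_0^2}{\pi^2}\Big[1-\frac{\epsilon_k}{s}\,\frac{\Gamma(\frac32)\Gamma(1-s)}{\Gamma(\frac32+s)}+o(x_k^2)\Big].
\end{equation}

The observables are read off from the displayed terms of Eqs.~(\ref{PR}) and (\ref{Ph}). Across any band of fixed width in $\ln k$, the remainders change the slopes only by $O(x_k^2)$ and $o(x_k^2)$, respectively. We find
\begin{align}
n_s&\simeq1-2s-2s\beta B_{3/2+s}(s)\,x_k,\label{ns}\\
r&\simeq16\,\epsilon_k/C_s^2,\label{r}\\
n_t&\simeq-\frac r8\,\frac{4^s\,\Gamma(1-s)\,\Gamma(\frac32+s)}{\Gamma(\frac32)}.\label{nt}
\end{align}
These hold for every $f(R,\phi)$ satisfying Eqs.~(\ref{dS}) and (\ref{hyp}). In particular, both tilts are red.

As a check, for small $s$ Eq.~(\ref{nt}) becomes $n_t\simeq-\frac r8[1+(1-n_s)]$. This is the known second-order consistency relation at first order in $r$ \cite{Lidsey}.

\section{Application to the (varying power)-law model}\label{sec:3}

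The model of Ref.~\cite{Hammad17} is
\begin{equation}\label{model}
f=R-\frac{\mu^2}2\rho^\phi-m^2\phi^2,\qquad\rho=\frac R{\mu^2}>0.
\end{equation}
We write $b=4m^2/\mu^2\ge0$. Then
\begin{gather}
F=1-\frac\phi2\rho^{\phi-1},\qquad f_{,RR}=\frac{\phi(1-\phi)}{2\mu^2}\rho^{\phi-2},\nonumber\\
V=\frac{\mu^2}{4F^2}\Big[(1-\phi)\rho^\phi+\frac b2\phi^2\Big].\label{Vmodel}
\end{gather}
The \emph{stable domain}, in which $F>0$ and $f_{,RR}>0$, is the square $0<\phi<1$, $0<F<1$.

Inflation is taken in Ref.~\cite{Hammad17} to start at $\rho=1$, $\phi=0$. This point satisfies Eq.~(\ref{dS}) for every $m$, with $F_0=1$, $H_0^2=\mu^2/12$, $f_{,R\phi}=-\frac12$ and $f_{,\phi\phi}=-2m^2$. Equation~(\ref{s}) gives
\begin{equation}\label{smodel}
L_1=s(s+3)=\tfrac{12}{11}(1-2b).
\end{equation}
For $0\le b<\frac12$ we have $0<s<0.33$, and $\kappa=1/2\mu^2$ with $\phi_1=1$. All the hypotheses of Section~\ref{sec:2} therefore hold. For $b>\frac12$ the point has no growing mode.

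\subsection{The emerging solution}

Write $\phi=x+\phi_2x^2+\dots$ and $\ln\rho=-cx+dx^2+\dots$. The first order of Eqs.~(\ref{bg}) gives $F_1=-\frac12$ and $c=\frac12-\frac18L_1$. The second order gives $F_2=-\frac12(\phi_2+c)$ and
\begin{gather*}
L_2F_2+\frac{s^2}{12}+4d+2c^2+4c+2\phi_2-2b+\frac{L_1}4=0,\\
(L_2+3b)\phi_2+\frac{s^2}2+3d-\frac{L_1}2=0.
\end{gather*}
Eliminating $d$, and using $3b=\frac32-\frac{11}8L_1$, we find
\begin{multline}\label{phi2}
\tfrac{33}8s(s+1)\,\phi_2=\tfrac32c^2+3c-\tfrac34\\
+\tfrac{11}8L_1-\tfrac38L_2c-\tfrac7{16}s^2.
\end{multline}
Inserting the series in $\epsilon=3F_N^2/4F^2+\phi_N^2/2F$ yields
\begin{equation}\label{beta}
\epsilon_2=\frac{11}{16}s^2,\qquad\beta=2\phi_2+\frac{12c+7}{22}.
\end{equation}

The first line on the right of Eq.~(\ref{phi2}) is positive because $c\ge\frac4{11}$. The second is positive because $c<\frac12$, $L_2=2L_1+2s^2$ and $s^2<L_1/3$. Hence $\beta>0$ for all $0\le b<\frac12$.

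\subsection{The power spectra}

At leading order, $x_k$ is the field value $\phi_*$ at Hubble crossing. Equations~(\ref{ns}) and (\ref{smodel}) give
\begin{equation}\label{nsmodel}
n_s\simeq4-\sqrt{\frac{147-96b}{11}}-2s\beta B_{3/2+s}(s)\,\phi_*,
\end{equation}
where the last term always lowers the tilt.

The case considered in Ref.~\cite{Hammad17} is $m=0$. There $s\simeq0.3278$, $\phi_2\simeq0.928$, $\beta\simeq2.37$ and $B_{3/2+s}(s)\simeq0.680$, so that
\begin{gather}
n_s\simeq0.344-1.06\,\phi_*,\nonumber\\
r\simeq0.67\,\phi_*^2,\qquad n_t\simeq-0.28\,r.\label{numbers}
\end{gather}
The scalar spectrum is far too red, and the tensor tilt is negative.

Both disagreements with Ref.~\cite{Hammad17} can be traced. Its tensor equation contains a mass-like term, which Eq.~(\ref{tensor}) does not allow. Its expression for $\delta R$ lacks the term $-2R\Phi$, and contains instead a multiple of $\Phi+\Psi$, which vanishes on de Sitter space.

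The effect of the missing term can be seen directly. At the de Sitter point $\Phi=-\Psi=\delta\phi/4$, and the correct expression is $\delta R=-\frac32\Box\delta\phi-6H_0^2\delta\phi$. The Klein--Gordon equation $(\Box-m^2)\delta\phi=\delta R/4$ then becomes
\[
\Box\,\delta\phi=\frac{8m^2-12H_0^2}{11}\,\delta\phi,
\]
which confirms Eq.~(\ref{smodel}). Table~I of Ref.~\cite{Hammad17} itself shows $\dot\phi\simeq H\phi/3$. With $\mathcal P_{\mathcal R}\propto1/\dot\phi^2$, this already implies $1-n_s\simeq2/3$.

A mass term changes the tilt. At leading order in Eq.~(\ref{nsmodel}), the range $0.96\le n_s\le0.98$ requires
\begin{equation}\label{window}
0.47<b<0.49,
\end{equation}
that is, $m\simeq0.35\mu$. We must therefore ask whether inflation can end for such a mass.

\subsection{The end of inflation}

We shall show that, everywhere in the stable domain,
\begin{equation}\label{floor}
V>\min\Big(2m^2,\ \frac{\mu^2}6\Big).
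\end{equation}
The function $\tilde\rho^{\,\phi}-2(1-F)\tilde\rho$ is concave in $\tilde\rho>0$. It attains its maximum $(1-\phi)\rho^\phi$ at $\tilde\rho=\rho$. Hence, for every $\tilde\rho>0$,
\begin{equation}\label{legendre}
\frac{4F^2V}{\mu^2}\ge\tilde\rho^{\,\phi}+\frac b2\phi^2-2(1-F)\tilde\rho.
\end{equation}
The case $b=0$ of Eq.~(\ref{floor}) is immediate. For $0<b\le\frac13$, we must show that the left side of Eq.~(\ref{legendre}) exceeds $2bF^2$.

Suppose first that $F\ge\frac16$. Choose $\tilde\rho=b\theta$, with $\theta=F+\frac12\in[\frac23,\frac32]$. The right side of Eq.~(\ref{legendre}) is convex in $\phi$, and its slope at $\phi=1$ is
\[
b\,[1+\theta\ln(b\theta)]\le b\,[1-\theta\ln(3/\theta)]<0.
\]
The last step holds because $\theta\ln(3/\theta)$ is concave and exceeds $1$ at both ends of the interval, where it equals $\frac23\ln\frac92$ and $\frac32\ln2$. For $\phi<1$, the right side therefore exceeds its value at $\phi=1$, which is
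\[
b\,(F+\tfrac12)(2F-1)+\tfrac b2=2bF^2.
\]

Suppose next that $F<\frac16$, so that $2bF^2<b/18$. If $\phi\ge\frac13$, the term $b\phi^2/2$ in Eq.~(\ref{Vmodel}) is already at least $b/18$. If $\phi<\frac13$, the choice $\tilde\rho=\frac18$ makes the right side of Eq.~(\ref{legendre}) larger than $\frac14$.

This proves Eq.~(\ref{floor}) for $b\le\frac13$. Larger values of $b$ follow because $V$ increases with $b$ at fixed $F$ and $\phi$. The bound is sharp for $b\le\frac13$, since $V\to2m^2$ as $\phi\to1$ at $F=\frac12$.

On the emerging solution $H$ decreases from $H_0$, so $3H^2<\mu^2/4$. For $b\ge\frac13$, Eq.~(\ref{floor}) then gives
\begin{equation}\label{noexit}
\epsilon=3\Big(1-\frac V{3H^2}\Big)<1.
\end{equation}
The Einstein-frame expansion thus accelerates for as long as the solution stays in the stable domain. This includes the whole window (\ref{window}).

Inflation can end in the stable domain only if $b<\frac13$. In that case, Eq.~(\ref{nsmodel}) gives, for small $\phi_*$,
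\begin{equation}\label{nogo}
n_s<4-\sqrt{115/11}\simeq0.767.
\end{equation}
The observed tilt and an end to inflation are therefore incompatible.

Equation~(\ref{floor}) also constrains other initial conditions. Every flat background in the stable domain has
\begin{equation}\label{Hfloor}
H^2>\min\Big(\frac{2m^2}3,\ \frac{\mu^2}{18}\Big),
\end{equation}
even if matter with nonnegative energy density is added. With $\mu$ at the inflationary scale, such a universe can reach a low-curvature radiation era only if $m$ is negligible.

Finally, for $m=0$ the potential has no other flat region. Put $w=\rho^{1-\phi}$ and $D=w-1+\phi/2$, so that $F=(1-\phi+D)/w$. The potential slow-roll parameter $\epsilon_V=G^{IJ}V_{,I}V_{,J}/2V^2$ is given by
\[
2\epsilon_V=\frac{F\ln^2w}{(1-\phi)^4}+\frac{8D^2}{3(1-\phi)^2}.
\]
If $|D|\ge\phi(1-\phi)/4$, the second term is at least $\phi^2/6$. Otherwise $w<1-\phi/4$ and $F>1-\phi$, and the first term exceeds $\phi^2/16$. Hence $\epsilon_V>\phi^2/32$ and $D^2\le3\epsilon_V/4$ throughout the domain. A small $\epsilon_V$ is possible only near $\phi=0$, $\rho=1$.

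\section{Discussion and conclusion}\label{sec:4}

We have studied two ways in which an $f(R,\phi)$ cosmology can meet the locus $f_{,RR}=0$. A smooth transversal crossing produces the pole (\ref{pole}) in the perturbed Ricci scalar. An approach in the infinite past, under the assumptions (\ref{hyp}), is regular. The scalaron then decouples up to relative corrections $O(x_k^2)$, and the spectra are given by Eqs.~(\ref{PR}) and (\ref{Ph}). The limiting tilt $1-2s$ is fixed, through Eq.~(\ref{s}), by the derivatives of $f$ at a single point.

For the (varying power)-law model, Eqs.~(\ref{nsmodel}) and (\ref{numbers}) replace the predictions of Ref.~\cite{Hammad17}. The mass of the scalar field decides the outcome. For $m^2<\mu^2/12$ the tilt is below $0.77$. For $m^2\ge\mu^2/12$, inflation that starts at the de Sitter point does not end in the stable domain, and no solution in that domain reaches $H^2\le\mu^2/18$.

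The results have definite limits. The spectra are those of linear perturbation theory on the emerging solution, for modes that leave the Hubble radius at small $x$. This is the regime used in Ref.~\cite{Hammad17}. We have not computed spectra for arbitrary initial data, although the bound (\ref{Hfloor}) covers all such data in the stable domain. Nor have we continued solutions beyond that domain, where $F$ or $f_{,RR}$ changes sign or the action (\ref{model}) ceases to be defined. By Section~\ref{sec:cross}, a smooth transversal passage into $f_{,RR}<0$ would not provide a regular exit.

A viable model with a varying power therefore needs a different action. If its inflation starts at a degenerate de Sitter point satisfying Eq.~(\ref{hyp}), its predictions are given by Eqs.~(\ref{ns})--(\ref{nt}).

\end{document}
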